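\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\newtheorem{corollaryA}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\title[A converse to the integrality of Artin $L$-values]{A converse to the integrality\\ of totally odd Artin $L$-values}
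\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a totally odd virtual Artin character $\chi$ is a true character if and only if the values $L(0,\chi\psi)$, for linear characters $\psi$ of odd prime order, are integral outside a fixed finite set of primes. We deduce a converse to the $p$-adic Artin conjecture, and show that divisibility of relative class numbers detects containment of Galois representations.

These results follow from an independence theorem. For distinct irreducible $\chi$, the $p$-adic valuations of $L(0,\chi\psi)$ can be prescribed simultaneously, within an explicit range, by a single character $\psi$ of order $p$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a totally real number field with absolute Galois group $G_K$. An Artin character of $G_K$ is totally odd if every complex conjugation acts as $-1$ in the underlying representation. A totally odd virtual character is a difference of two such characters. For such a $\chi$, the value $L(0,\chi)$ of the Artin $L$-series is non-zero. By a theorem of Siegel \cite{Siegel} it is algebraic and depends Galois equivariantly on $\chi$.

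If $\chi$ is a true character, then $L(0,\chi)$ is integral apart from a few predictable primes. For linear characters this is due to Deligne and Ribet \cite{DR} and to Cassou-Nogu\`es \cite{CN}. In general, Brauer induction only expresses $L(0,\chi)$ as a quotient, and integrality is an arithmetic counterpart of Artin's holomorphy conjecture (see \cite{Prasad}). It is closely related to the $p$-adic Artin conjecture of Greenberg \cite{Greenberg}, proved by Wiles \cite{Wiles}. At odd primes it follows from the strong Stark conjecture, which Nickel \cite{Nickel} deduced for totally odd characters from work of Dasgupta and Kakde \cite{DK}.

One may ask whether such properties single out the true characters among the virtual ones. In the complex setting, one expects $L(s,\chi)$ to have infinitely many poles whenever $\chi$ is not a character; see \cite{Booker, HO} for results on quotients of small degree. We do not solve this complex problem. We solve its arithmetic and its $p$-adic form for twists of totally odd characters.

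\begin{theoremA} \label{thm:converse}
Let $K$ be a totally real number field and let $\chi$ be a totally odd virtual character of $G_K$. The following are equivalent.
\begin{enumerate}
\item $\chi$ is a character, that is, no irreducible character has negative multiplicity in $\chi$.
\item There is an integer $m \geq 1$ such that $L(0,\chi\psi)$ is integral over $\Z[1/m]$ for every linear character $\psi$ of $G_K$ of odd prime order.
\item For all but finitely many primes $p$ and all linear characters $\psi$ of $G_K$ of order $p$, the number $L(0,\chi\psi)$ is integral at the primes above $p$.
\end{enumerate}
\end{theoremA}

The new assertion is that (iii) implies (i). Let $\omega$ be the Teichm\"uller character at an odd prime $p$. As usual, we view $p$-adic Artin $L$-functions as meromorphic functions on the open unit disc by means of their Iwasawa series.

\begin{corollaryA} \label{cor:poles}
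Let $\chi$ be a totally odd virtual character of $G_K$ which is not a character. Then for infinitely many primes $p$ there is a totally even linear character $\psi$ of order $2p$, unramified above $p$, such that the $p$-adic $L$-function of $\chi\psi\omega$ has a pole in the open unit disc.
\end{corollaryA}

If $\chi$ is a character and is unramified above $p$, then Wiles' theorem excludes such a pole.

For a CM-field $F$, let $h^-(F)$ be its relative class number. Let $\chi_F$ be the character of $G_{\Q}$ induced from the quadratic character of $F/F^+$, so that $L(s,\chi_F) = \zeta_F(s)/\zeta_{F^+}(s)$.

\begin{corollaryA} \label{cor:class-numbers}
Let $F$ and $F'$ be CM-fields. Then $\chi_{F'} - \chi_F$ is a character if and only if, for all but finitely many primes $p$ and all cyclic extensions $M/\Q$ of degree $p$, the $p$-part of $h^-(FM)$ divides $h^-(F'M)$.
\end{corollaryA}

The classical way to make $L(0,\chi\psi)$ divisible by primes above $p$ is genus theory, which uses the Euler factors of $\chi$ at the primes where $\psi$ ramifies. This does not suffice for Theorem \ref{thm:converse}, because almost all Euler factors only see restrictions of $\chi$ to cyclic groups. For example, let $\varepsilon$ be a totally odd quadratic character and let $\eta_1 \neq \eta_2$ be totally even quadratic characters. Then
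\[
	\varepsilon (\eta_1 + \eta_2 + \eta_1\eta_2 - 1)
\]
is not a character, but its restriction to every cyclic group is. Smit \cite[\S 3]{Smit} compares several such notions of divisibility for Dedekind zeta functions. We therefore have to control the part of the valuation which lies beyond genus theory, for all irreducible characters at once.

\begin{theoremA} \label{thm:independence}
Let $L/K$ be a Galois CM-extension with group $G$. Let $p > |G|$ be a prime dividing neither the discriminant nor the class number of $L$. For each odd irreducible character $\chi$ of $G$, choose an integer $0 \leq n_\chi \leq p-2$ which depends only on the $\Q_p$-conjugacy class of $\chi$. Then there are infinitely many linear characters $\psi$ of $G_K$ of order $p$, unramified above $p$, such that
\[
	(p-1)\, v_p\bigl(L(0,\chi\psi)\bigr) = 2\chi(1) + n_\chi
\]
for all odd irreducible $\chi$ simultaneously.
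\end{theoremA}

If $p \equiv 1 \bmod |G|$, then the conjugacy condition is empty.

The closest earlier results are those of Smith \cite{Smith} and of Koymans and Pagano \cite{KP} on the distribution of $p$-primary class groups in cyclic extensions of degree $p$. Smith also treats Selmer groups of general Galois modules under technical hypotheses. Theorem \ref{thm:independence} is only an existence statement, but it holds jointly for all odd characters of an arbitrary $G$. Its proof does not use Smith's method.

There are three steps. First, we use the strong Stark theorem of \cite{Nickel} to express the valuations in terms of minus class groups. Here we average over inertia at $p$, as in \cite{RW, Nickel}. Second, we let $\psi$ ramify at two fixed split primes and at any number of primes with unit Euler factors. Primes of the latter kind are also used by Kriz and Nordentoft \cite{KN}. We show that the class group is then governed by a polynomial map on an infinite-dimensional $\F_p$-vector space of characters. Third, we compute the derivative of this map as a triple symbol in the style of R\'edei and show that it is non-degenerate. The Chevalley--Warning theorem and the relation between bias and rank of polynomials \cite{GT, Janzer, Milicevic} then imply that the map is surjective.

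\subsection*{Notation and conventions}
For each prime $p$ we fix an arbitrary isomorphism $\C \simeq \C_p$, and we normalize the valuation by $v_p(p)=1$. All $L$-series are primitive unless stated otherwise, and $\check\chi$ is the contragredient of $\chi$. We write $d_F$ and $h_F$ for the absolute value of the discriminant and the class number of a number field $F$. If $F$ is a CM-field and $p$ is odd, then $A_F$ is the minus part of its $p$-class group.

Let $G$ be a finite group of order prime to $p$, and let $X$ be a finite $\Z_p[G]$-module. We write $[X:\chi]$ for the inner product of $\chi$ with the sum of the Brauer characters of the composition factors of $X$.

Cochains are continuous and inhomogeneous. For a finite $\F_p[G_K]$-module $M$ we put $M' := \Hom(M,\mu_p)$, and we denote the evaluation pairing by $\langle\,,\,\rangle$. We write $\mu_p$ additively. We identify the abstract groups $\mu_p$ and $\frac1p\Z/\Z$ with $\F_p$.

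\section{Artin $L$-values and minus class groups}

\subsection{The strong Stark theorem}
We need the following form of the results of Dasgupta and Kakde \cite{DK} and of Nickel \cite{Nickel}.

\begin{theorem} \label{thm:strong-Stark}
Let $F/k$ be a Galois CM-extension with group $G$. Let $p$ be a prime such that $p \nmid |G|$ and $\mu_p \not\subset F$. Then
\[
	v_p\bigl(L(0,\check\chi)\bigr) = [A_F:\chi]
\]
for every odd character $\chi$ of $G$.
\end{theorem}

\begin{proof}
For abelian $G$, this is the statement established in \cite[\S 2.4]{Nickel}. In general, let $j \in G$ be complex conjugation. By Brauer induction we have
\begin{equation} \label{eqn:Brauer}
	\chi = \sum_i m_i \Ind_{U_i}^G \varphi_i
\end{equation}
with $m_i \in \Z$ and linear characters $\varphi_i$. As $j$ is central, we may assume that $j \in U_i$. We may then discard the even $\varphi_i$. The fixed field $F_i$ of $\ker \varphi_i$ is a cyclic CM-extension of $F^{U_i}$. Since $p \nmid |G|$, we have $[A_F : \Ind_{U_i}^G \varphi_i] = [A_{F_i}:\varphi_i]$. So the abelian case implies the general one.
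\end{proof}

\subsection{Twists by characters of order $p$}
For a linear character $\psi$ of $G_K$, let $K_\psi$ be the fixed field of its kernel.

\begin{lemma} \label{lem:average}
Let $L/K$ be a Galois CM-extension with group $G$, and let $p \nmid |G|\,d_L$ be a prime. Let $\psi$ be a linear character of $G_K$ of order $p$. Put $F := LK_\psi$ and identify $G$ with $\Gal(F/K_\psi)$. Then for every odd character $\chi$ of $G$ we have
\[
	(p-1)\,v_p\bigl(L(0,\check\chi\psi)\bigr) = [A_F:\chi] - [A_L:\chi] \geq 0.
\]
\end{lemma}

\begin{proof}
The ramification indices of $p$ in $F$ are odd, so $\mu_p \not\subset F$. Theorem \ref{thm:strong-Stark} for $F/K_\psi$ gives
\[
	\sum_{i=0}^{p-1} v_p\bigl(L(0,\check\chi\psi^i)\bigr) = [A_F:\chi].
\]
By the same theorem for $L/K$, the term with $i=0$ is $[A_L:\chi]$. The values of $\chi$ lie in an unramified extension of $\Q_p$, over which $\psi, \dots, \psi^{p-1}$ are conjugate. So by Siegel's theorem the remaining terms are all equal.

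The cokernel of the norm map from the class group of $F$ to that of $L$ is a quotient of $\Gal(F/L)$, on which complex conjugation acts trivially. Hence $A_L$ is a quotient of $A_F$, which gives the inequality.
\end{proof}

\section{Galois cohomology} \label{sec:cohomology}

Throughout this section, $L/K$, $G$ and $p$ are as in Theorem \ref{thm:independence}, and $j \in G$ is complex conjugation. We put
\[
	\Lambda := \F_p[G]/(1+j).
\]
This is a semisimple algebra. We let $G_K$ act on it by left multiplication, so that its cochain and cohomology groups are right $\Lambda$-modules. As $p$ is odd, archimedean places have no higher cohomology. As $p$ is unramified in $L$, the group $G_L$ acts non-trivially on $\mu_p$.

\subsection{Global duality}
Let $M$ be a finite $\F_p[G_K]$-module. A system of local conditions is a family of subgroups $\cL_v \subseteq H^1(K_v,M)$, almost all equal to the unramified subgroup $H^1_{\ur}(K_v,M)$. Its Selmer group consists of the global classes lying in $\cL_v$ for all $v$. We use Poitou--Tate duality in the following form \cite[Theorem 2.3.4]{MR}: if the Selmer group vanishes, then
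\begin{equation} \label{eqn:PT}
	H^1(K,M') \longrightarrow \bigoplus_v H^1(K_v,M')/\cL_v^{\perp}
\end{equation}
is surjective.

\begin{lemma} \label{lem:base}
The two maps
\begin{align*}
	H^1(K,\Lambda) &\longrightarrow \bigoplus_v H^1(K_v,\Lambda)/H^1_{\ur}(K_v,\Lambda),\\
	H^1(K,\Lambda') &\longrightarrow \bigoplus_v H^1(K_v,\Lambda')/H^1_{\ur}(K_v,\Lambda)^{\perp}
\end{align*}
are bijective. A class in $H^2(K,\Lambda)$ which is trivial at all places is trivial.
\end{lemma}

\begin{proof}
The kernel of the first map injects into the group of homomorphisms from the class group of $L$ to $\Lambda$, which is zero.

We have $H^0(K,\Lambda) = H^0(K,\Lambda') = 0$. For archimedean $v$ we have $H^0(K_v,\Lambda)=0$, and for finite $v$ we have $|H^1_{\ur}(K_v,\Lambda)| = |H^0(K_v,\Lambda)|$. So the formula of Greenberg and Wiles \cite[Theorem 8.7.9]{NSW} shows that the two kernels have the same order. Both maps are thus injective, and hence surjective by \eqref{eqn:PT}.

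The group of locally trivial classes in $H^2(K,\Lambda)$ is dual to the group of locally trivial classes in $H^1(K,\Lambda')$. The latter lies in the kernel of the second map.
\end{proof}

\subsection{Two split primes}
Let $\fl$ be a prime of $K$ which splits completely in $L(\mu_p)$, and let $D \subset G_K$ be a decomposition group at $\fl$. The maximal pro-$p$ quotient of $D$ of exponent $p$ is $(\Z/p)^2$. It has a basis given by a Frobenius element $\phi \in D$ and an element $\tau$ of the inertia group. Thus homomorphisms from $D$ to a finite group of exponent $p$ correspond to commuting pairs in that group.

The cup product on $H^1(K_\fl,\F_p)$ is alternating and non-degenerate. After replacing $\tau$ by a power, we therefore have
\begin{equation} \label{eqn:local-pairing}
	\inv_\fl(x \cup y) = \langle x(\phi), y(\tau)\rangle - \langle x(\tau), y(\phi)\rangle
\end{equation}
for $x \in H^1(K_\fl,M)$ and $y \in H^1(K_\fl,M')$, whenever $D$ acts trivially on $M$. We call such a triple $(\fl,\phi,\tau)$ a \emph{framed prime}. Replacing $\phi$ by $\phi\tau^n$ gives another framed prime.

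By Lemma \ref{lem:base}, there is a unique class $c_\fl \in H^1(K,\Lambda)$ which is unramified outside $\fl$ and satisfies $c_\fl(\tau)=1$. Note that the values of a cocycle on $G_L$ depend only on its class.

The Chebotarev density theorem gives no control over $c_\fl(\phi)$. We get around this by using two primes, in the spirit of Khare, Larsen and Ramakrishna \cite{KLR}.

\begin{prop} \label{prop:two-primes}
Let $\gamma \in \Lambda$. There are framed primes $(\fl_1,\phi_1,\tau_1)$ and $(\fl_2,\phi_2,\tau_2)$ with $\fl_1 \neq \fl_2$ such that $c_{\fl_1}(\phi_1) \in \Lambda^\times$ and
\[
	(c_{\fl_2} - c_{\fl_1})(\phi_1) = 0, \qquad (c_{\fl_2} - c_{\fl_1})(\phi_2) = \gamma.
\]
\end{prop}

\begin{proof}
Choose framed primes $(\fm_t,\phi_t,\tau_t)$ indexed by $t \in \Lambda$, with the $\fm_t$ distinct. Put $c_t := c_{\fm_t}$ and $s_t := c_t(\phi_t)$. Replacing $\phi_t$ by $\phi_t\tau_t^n$ replaces $s_t$ by $s_t+n$. As $\dim \Lambda < p$, we may assume that every $s_t$ is a unit.

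Let $Y \subset H^1(K,\Lambda')$ consist of the classes which are orthogonal to $H^1_{\ur}(K_v,\Lambda)$ at all $v$ other than the $\fm_t$. By Lemma \ref{lem:base}, the map $y \mapsto (y(\tau_t))_t$ is an isomorphism $Y \simeq \prod_t \Lambda'$. Put $N := G_{L(\mu_p)}$ and consider the homomorphisms
\begin{align*}
	\alpha &: N \to \textstyle\prod_t \Lambda, & \sigma &\mapsto (c_t(\sigma))_t,\\
	\beta &: N \to \Hom(Y,\F_p), & \sigma &\mapsto \bigl(y \mapsto \langle 1, y(\sigma)\rangle\bigr).
\end{align*}

We claim that $(\alpha,\beta)$ is surjective. The image of $\alpha$ is a left submodule containing the standard basis vectors $\alpha(\tau_t)$, so $\alpha$ is surjective. Suppose that $y$ is killed by the image of $\beta$. Then $y(N)$ is a $G_K$-submodule of $\Lambda'$ orthogonal to the generator $1$ of $\Lambda$, so $y(N)=0$. As $p \nmid [L(\mu_p):K]$, we get $y=0$. Thus $\beta$ is surjective. Finally, let $\theta \in G_L$ act on $\mu_p$ by a scalar $n \neq 1$. Then $(\alpha,\beta)$ sends $\theta\sigma\theta^{-1}\sigma^{-1}$ to $(0,(n-1)\beta(\sigma))$. The claim follows.

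By the Chebotarev density theorem, there is a further framed prime $(\fl,\phi,\tau)$ such that
\[
	c_t(\phi) = t \quad (t \in \Lambda), \qquad \langle 1, y(\phi)\rangle = \sum_t \langle s_t, y(\tau_t)\rangle \quad (y \in Y).
\]
The local invariants of $c_\fl \cup y$ sum to zero. By \eqref{eqn:local-pairing} this means that
\[
	\sum_t \langle c_\fl(\phi_t), y(\tau_t)\rangle = \langle 1, y(\phi)\rangle \quad (y \in Y).
\]
Hence $c_\fl(\phi_t) = s_t$ for all $t$. Now take $\fl_2 := \fl$ and $\fl_1 := \fm_t$, where $t := c_\fl(\phi) - \gamma$.
\end{proof}

For the rest of this section we fix $\gamma$ and two such framed primes.

\subsection{The space of twists}
Let $\cQ$ be the set of primes of $K$ which split completely in $K(\mu_p)$, are unramified in $L$, and have Frobenius $j$ in $G$. Let $\Pi$ be the Galois group over $K$ of the maximal extension of $L$ which is unramified outside the primes above $\cQ \cup \{\fl_1,\fl_2\}$. We put
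\begin{align*}
	\cA &:= \{a \in \Hom(\Pi,\F_p) \mid a(\phi_1) = a(\phi_2) = 0\},\\
	\cA_0 &:= \{a \in \cA \mid a(\tau_1) = a(\tau_2) = 0\}.
\end{align*}
Every $a \in \cA$ is unramified outside $\cQ \cup \{\fl_1,\fl_2\}$, and in particular above $p$. For $a \neq 0$, let $L_a$ be the compositum of $L$ with the fixed field of $\ker a$. Then $\Gal(L_a/K) = G \times C$ with $C$ cyclic of order $p$.

Let $\Sigma$ be a finite set of places containing $\fl_1$, $\fl_2$ and all places above $p$ and $\infty$. We write $K_\Sigma$ for the field obtained from $K(\mu_p)$ by adjoining the $p$-th roots of all $\Sigma$-units of $K$.

\begin{lemma} \label{lem:characters}
The following hold.
\begin{enumerate}
\item The fields $L$ and $K_\Sigma$ are linearly disjoint over $K$.
\item If $\fq \in \cQ \setminus \Sigma$ splits completely in $K_\Sigma$, then there is $b \in \cA_0$ which is ramified exactly at $\fq$ and is trivial at all places in $\Sigma$. In particular, $\cA_0$ has infinite dimension.
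\item The map $\cA \to \F_p^2$, $a \mapsto (a(\tau_1),a(\tau_2))$, is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
The extension $K(\mu_p)/K$ is totally ramified above $p$, and $K_\Sigma/K(\mu_p)$ is a $p$-extension. This gives (i).

We have $p \nmid h_K$. In (ii), all $\Sigma$-units are $p$-th powers modulo $\fq$, and $p$ divides the order of $(\cO_K/\fq)^\times$. So the ray class group modulo $\fq$ has a quotient of order $p$ in which the places of $\Sigma$ become trivial. This gives $b$. By (i) there are infinitely many such $\fq$.

For (iii), consider the Selmer group of $\mu_p$ with no condition at $\fl_1$ and $\fl_2$, and with the condition $H^1_{\ur}(K_v,\F_p)^\perp$ elsewhere. It is finite, and its elements are represented by $\Sigma$-units. By (i), each non-trivial element is non-trivial at some prime of $\cQ \setminus \Sigma$. So the Selmer group vanishes once we impose the zero condition at finitely many such primes. Now \eqref{eqn:PT} yields characters of $\Pi$ with arbitrary restrictions at $\fl_1$ and $\fl_2$.
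\end{proof}

\subsection{A polynomial family of cochains}
Put
\[
	R := \F_p[T]/(T^{p-1}), \qquad E := \Lambda \otimes_{\F_p} R.
\]
The truncated exponential $x \mapsto \exp(xT)$ is a homomorphism $\F_p \to R^\times$. For $a \in \cA$, let $E(a)$ be the module $E$ on which $\sigma \in \Pi$ acts as left multiplication by $\sigma \exp(a(\sigma)T)$. We put $E_k(a) := E(a)/T^kE(a)$.

If $a \neq 0$, then $\sigma \mapsto \exp(a(\sigma)T)$ induces an isomorphism
\begin{equation} \label{eqn:group-ring}
	\F_p[C]/(N_C) \simeq R, \qquad N_C := \sum_{\sigma \in C} \sigma.
\end{equation}

At a prime $\fq \in \cQ$, Frobenius acts as $-1$ on both $\Lambda$ and $\Lambda'$. Local duality, the local Euler characteristic formula and induction on $k$ give
\begin{equation} \label{eqn:acyclic}
	H^i(K_\fq, E_k(a)) = 0 \qquad (\fq \in \cQ,\ i \geq 0).
\end{equation}
Outside $\cQ \cup \{\fl_1,\fl_2\}$, the inertia groups in $\Pi$ are finite of order prime to $p$. It follows that $H^1(\Pi,E_k(a))$ is the group of classes in $H^1(K,E_k(a))$ which are unramified outside $\{\fl_1,\fl_2\}$.

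\begin{lemma} \label{lem:lifting}
Let $a \in \cA$ and $1 \leq k \leq p-2$. Let $x : \Pi \to E_k(a)$ be a cocycle with $x(\phi_1)=0$. Assume that $x(\phi_2)=0$ or $a(\tau_2)=0$. Then $x$ lifts to a cocycle $\Pi \to E_{k+1}(a)$.
\end{lemma}

\begin{proof}
We use the exact sequence $0 \to \Lambda \to E_{k+1}(a) \to E_k(a) \to 0$, and first lift locally. At primes in $\cQ$ there is nothing to do, by \eqref{eqn:acyclic}. At a prime outside $\cQ \cup \{\fl_1,\fl_2\}$, inertia acts through a group of order prime to $p$, so the unramified class of $x$ has an unramified lift.

At $\fl_s$, where $s \in \{1,2\}$, the cocycle corresponds to a homomorphism $(x,a)$ from the decomposition group to $E_k(a) \rtimes \F_p$. This group and $E_{k+1}(a) \rtimes \F_p$ have exponent $p$, because $\sum_{i \in \F_p} \exp(iT) = 0$ in $R$. So it suffices to lift the images of $\phi_s$ and $\tau_s$ to a commuting pair. This is possible, since either the image of $\phi_s$ is trivial, or both images lie in the abelian subgroup $E_k(a)$.

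By Lemma \ref{lem:base}, the class of $x$ now has a lift in $H^1(K,E_{k+1}(a))$. By the same lemma, we can modify this lift by a class in $H^1(K,\Lambda)$ so that it becomes unramified outside $\{\fl_1,\fl_2\}$. Adjusting by a coboundary gives the required cocycle.
\end{proof}

We now choose the lifts polynomially in $a$, by the recursion familiar from Kuranishi's method in deformation theory. Let $C^i$ be the module of $i$-cochains of $\Pi$ with values in $\Lambda$, with differential $d$, and let $Z^1 \subset C^1$ be the module of cocycles. Fix a complex conjugation $\iota \in \Pi$ and define
\[
	\nu : C^1 \to \Lambda^3, \qquad x \mapsto (x(\iota), x(\phi_1), x(\tau_2)).
\]

The restriction of $\nu$ to $Z^1$ is bijective. Indeed, the coboundary of $m \in \Lambda$ is sent to $(-2m,0,0)$. Moreover, $H^1(\Pi,\Lambda) = c_{\fl_1}\Lambda \oplus c_{\fl_2}\Lambda$ by Lemma \ref{lem:base}, and $c_{\fl_1}(\phi_1)$ is a unit. Let $c_0$ be the cocycle with $\nu(c_0) = (0,0,1)$. It represents $c_{\fl_2} - c_{\fl_1}$, so $c_0(\phi_2) = \gamma$.

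Thus $C^1 = Z^1 \oplus \ker\nu$. As $\Lambda$ is semisimple, there is a right $\Lambda$-linear map $h : C^2 \to \ker\nu$ such that $h(dx) = x$ for $x \in \ker\nu$. We extend $\nu$ and $h$ by $R$-linearity. The differential on $C^1 \otimes R$ for the coefficient module $E(a)$ is
\[
	d_a = d + \sum_{i=1}^{p-2} T^i \delta_i(a), \qquad (\delta_i(a)x)(\sigma,\sigma') := \frac{a(\sigma)^i}{i!}\, \sigma x(\sigma').
\]
For $u \in E$, consider the equations
\begin{equation} \label{eqn:Kuranishi}
	\nu(x) = (0,0,u), \qquad h(d_a x) = 0
\end{equation}
in $x \in C^1 \otimes R$. They are equivalent to $x = c_0u - \sum_{i} T^i h(\delta_i(a)x)$. So they have a unique solution, and the same is true modulo any power of $T$. The solution is $c(a)u$, where
\[
	c(a) = \sum_{k=0}^{p-2} c_k(a)T^k, \qquad c_0(a) := c_0, \qquad c_k(a) := -\sum_{i=1}^k h\bigl(\delta_i(a)c_{k-i}(a)\bigr).
\]
We define
\[
	\Phi(a) := c(a)(\phi_2) = \gamma + \sum_{k=1}^{p-2} \Phi_k(a)T^k \in E.
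\]
By induction, $c_k$ and $\Phi_k$ are restrictions to the diagonal of $k$-linear maps on $\cA^k$. In other words, they are homogeneous polynomials of degree $k$ in $a$.

\begin{lemma} \label{lem:cocycle}
Let $a \in \cA$.
\begin{enumerate}
\item If $u \in E$ satisfies $\Phi(a)u = 0$, or if $a(\tau_2)=0$, then $c(a)u$ is a cocycle with values in $E(a)$.
\item The classes in $H^1(\Pi,E(a))$ which vanish at $\phi_1$ and $\phi_2$ form a right $E$-module isomorphic to $\{u \in E \mid \Phi(a)u = 0\}$.
\item If $a \in \cA_0$, then a class in $H^1(\Pi,E_k(a))$ which vanishes at $\phi_1$ and $\tau_2$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that $c(a)u$ is a cocycle modulo $T$. Suppose that it is a cocycle modulo $T^k$, where $k \leq p-2$. By Lemma \ref{lem:lifting} it lifts to a cocycle $y$ modulo $T^{k+1}$. After adding an element of $T^kZ^1$, we have $\nu(y) = (0,0,u)$. Then $y$ solves \eqref{eqn:Kuranishi}, so $y \equiv c(a)u \bmod T^{k+1}$.

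In (ii) and (iii), the elements at which we evaluate act trivially on the coefficients, so the conditions depend only on the class. Each class has a unique representative $x$ with $x(\iota)=0$. If also $x(\phi_1)=0$, then $x = c(a)x(\tau_2)$ by the uniqueness in \eqref{eqn:Kuranishi}. Together with (i), this proves both claims.
\end{proof}

\subsection{The relation to class groups}
Let $a \in \cA$ satisfy $a(\tau_1) \neq 0$ and $a(\tau_2) \neq 0$. Since $A_L=0$, the element $N_C$ annihilates $A_{L_a}$. Let $P_a \subseteq A_{L_a}$ be generated by the images of the primes above $\fl_1$ and $\fl_2$, and put $B_a := A_{L_a}/P_a$. By \eqref{eqn:group-ring}, the quotient $B_a/pB_a$ is a left $E$-module.

\begin{prop} \label{prop:class-group}
We have $P_a \simeq \Lambda^2$ as $G$-modules, and
\[
	B_a/pB_a \simeq E/E\Phi(a)
\]
as left $E$-modules.
\end{prop}

\begin{proof}
The primes of $L_a$ above $\fl_s$ are permuted simply transitively by $G$ and are totally ramified over $L$. As $A_L=0$, we obtain a surjection $\Lambda^2 \to P_a$.

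Since $\mu_p \not\subset L_a$, an element of the minus part of $L_a^\times \otimes \Z_p$ is determined by its divisor. Suppose that this divisor is supported above $\fl_1$ and $\fl_2$. Then the element is $C$-invariant and so lies in $L^\times \otimes \Z_p$. Its divisor is therefore divisible by $p$. Hence $\Lambda^2 \to P_a$ is injective.

The central element $j$ acts as $-1$ on $E(a)$, so $E(a)$ has no $(G \times C)$-cohomology. Restriction therefore gives an isomorphism
\[
	H^1(K,E(a)) \simeq \Hom(G_{L_a},E(a))^{G \times C}.
\]
We compare local conditions on the two sides. Outside $\cQ \cup \{\fl_1,\fl_2\}$, a class is unramified if and only if its restriction is. At primes in $\cQ$, both are locally trivial by \eqref{eqn:acyclic}. At $\fl_s$, a cocycle factors through the quotient $(\Z/p)^2$ of the decomposition group, in which the elements fixing $L_a$ form the subgroup generated by $\phi_s$. So the restriction is trivial above $\fl_s$ if and only if the class vanishes at $\phi_s$.

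Class field theory and Lemma \ref{lem:cocycle} (ii) now give isomorphisms of right $E$-modules
\[
	\Hom_E(B_a/pB_a, E) \simeq \{u \in E \mid \Phi(a)u=0\} \simeq \Hom_E(E/E\Phi(a),E).
\]
The algebra $E$ is Frobenius, so $\Hom_E(-,E)$ is a duality on finite modules. This proves the second isomorphism.
\end{proof}

\subsection{The derivative}
For a polynomial map $P$ on $\cA$, we write $\partial_bP(a)$ for the coefficient of $t$ in $P(a+tb)$. The following is the main step of the proof.

\begin{prop} \label{prop:derivative}
Let $1 \leq k \leq p-2$, and let $\lambda : \Lambda \to \F_p$ be a non-zero linear form. For every non-zero $a \in \cA_0$ there is $b \in \cA_0$ such that
\[
	\lambda\bigl(\partial_b\Phi_k(a)\bigr) \neq 0.
\]
\end{prop}

\begin{proof}
Put $U := E_k(a)$. In this proof, $d$ denotes the differential for the coefficient module at hand. Let $c : \Pi \to U$ be the reduction of the cocycle $c(a)$. Define $\xi \in U'$ by $\langle \sum_i u_iT^i, \xi\rangle := \lambda(u_{k-1})$. Then $\xi \neq 0$.

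\emph{Step 1: differentiating the cocycle relation.}
Let $b \in \cA_0$. By Lemma \ref{lem:cocycle} (i), we have $d_{a+tb}\,c(a+tb)=0$ for all $t \in \F_p$. The left-hand side is a polynomial in $t$ of degree at most $p-2$, so its linear coefficient vanishes. Write $\partial_bc(a) \equiv Te \bmod T^{k+1}$ with a cochain $e : \Pi \to U$. Then
\begin{equation} \label{eqn:e}
	de = -b \cup c, \qquad e(\phi_1) = e(\tau_2) = 0, \qquad \langle e(\phi_2),\xi\rangle = \lambda\bigl(\partial_b\Phi_k(a)\bigr).
\end{equation}

\emph{Step 2: a dual cocycle.}
Define local conditions for $U$ by $\cL_{\fl_1} := \{x \mid x(\phi_1)=0\}$ and $\cL_v := H^1_{\ur}(K_v,U)$ for $v \neq \fl_1$. The first is a transverse condition in the sense of \cite{MR}. The Selmer group vanishes by Lemma \ref{lem:cocycle} (iii). So by \eqref{eqn:PT} there is a cocycle $c' : G_K \to U'$ with $c'(\tau_2) = \xi$, whose class lies in $\cL_v^\perp$ for all $v \neq \fl_2$.

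The class of $c$ lies in $\cL_v$ for all $v \neq \fl_2$. Thus $c \cup c' \in H^2(K,\mu_p)$ has trivial invariant at every place other than $\fl_2$, and so is trivial. Choose a cochain $\epsilon : G_K \to \mu_p$ with
\[
	d\epsilon = c \cup c'.
\]
Let $H \supseteq L_a(\mu_p)$ be a finite Galois extension of $K$ such that $c$, $c'$ and $\epsilon$ factor through $\Gal(H/K)$. Let $\Sigma$ consist of $\fl_1$, $\fl_2$, the places above $p$ and $\infty$, and the places which ramify in $H$. None of these choices depends on $b$.

\emph{Step 3: the choice of $b$.}
Let $X$ be the set of $\sigma \in G_{K_\Sigma}$ with image $j$ in $G$. It is non-empty by Lemma \ref{lem:characters} (i). For $\sigma \in X$, the operator $\sigma-1$ is invertible on $U$, and we put
\[
	r(\sigma) := \langle (\sigma-1)^{-1}c(\sigma), c'(\sigma)\rangle - \epsilon(\sigma).
\]
We claim that $r$ does not vanish identically on $X$.

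On $N := G_{L_a(\mu_p)}$, the cocycles $c$ and $c'$ are $G_K$-equivariant homomorphisms. We have $\tau_2 \in N$ and $c(\tau_2)=1$. Since $a \neq 0$, the element $1$ generates $U$ as an $\F_p[G_K]$-module, by \eqref{eqn:group-ring}. Hence $c(N) = U$, and there is $x \in N$ with $\langle c(x),\xi\rangle \neq 0$.

As $p$ is unramified in $L_a$, some $\theta \in G_{L_a}$ acts on $\mu_p$ by a scalar $n \neq 1$. The element $y := \theta\tau_2\theta^{-1}\tau_2^{-1}$ of $N$ satisfies $c(y)=0$ and $c'(y) = (n-1)\xi$. Evaluating $d\epsilon = c \cup c'$ at $(x,y)$ and at $(y,x)$, we find
\[
	\epsilon(yx) - \epsilon(xy) = \langle c(x),c'(y)\rangle \neq 0.
\]

The commutator $w := (xy)^{-1}yx$ satisfies $c(w)=0$ and $c'(w)=0$. Therefore $\epsilon(\sigma w) = \epsilon(\sigma) + \epsilon(w)$ for all $\sigma \in G_{K(\mu_p)}$. Taking $\sigma = xy$ shows that $\epsilon(w) \neq 0$. Moreover, $w$ fixes $K_\Sigma$, because $K_\Sigma/K(\mu_p)$ is abelian. So for $\sigma \in X$ we have $\sigma w \in X$ and $r(\sigma w) = r(\sigma) - \epsilon(w)$. This proves the claim.

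By the Chebotarev density theorem for $HK_\Sigma/K$, there is a prime $\fq \in \cQ \setminus \Sigma$ with a Frobenius element $\sigma \in X$ such that $r(\sigma) \neq 0$. Let $b \in \cA_0$ be as in Lemma \ref{lem:characters} (ii), and let $e$ be as in Step 1.

\emph{Step 4: reciprocity.}
By \eqref{eqn:e}, the cochain
\[
	z := e \cup c' - b \cup \epsilon
\]
is a $2$-cocycle of $G_K$ with values in $\mu_p$. We compute its local invariants.

Let $v \in \Sigma$ be finite. Then $b$ is trivial at $v$, so locally $e$ is a cocycle and $z = e \cup c'$. If $v \neq \fl_2$, then the class of $e$ lies in $\cL_v$. For $v = \fl_1$ this follows from \eqref{eqn:e}, and for $v \in \cQ$ from \eqref{eqn:acyclic}. For the other $v$, it holds because $e$ factors through $\Pi$, where the inertia group has order prime to $p$. Hence $\inv_v(z) = 0$ for $v \neq \fl_2$. At $\fl_2$, formula \eqref{eqn:local-pairing} gives
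\[
	\inv_{\fl_2}(z) = \langle e(\phi_2),\xi\rangle.
\]

Let $v \notin \Sigma \cup \cQ$. Then $z$ is inflated from the unramified quotient of the decomposition group, so $\inv_v(z)=0$.

Let $v \in \cQ \setminus \Sigma$. By \eqref{eqn:acyclic}, locally $c = dm$ for some $m \in U$. Then $e - b \cup m$ is a cocycle, and so a coboundary. Hence $z$ is locally cohomologous to $b \cup (m \cup c' - \epsilon)$. Here $m \cup c' - \epsilon$ is an unramified homomorphism to $\mu_p$. If $v \neq \fq$, then $b$ is unramified too, and $\inv_v(z)=0$. If $v = \fq$, then $b$ is ramified and $m \cup c' - \epsilon$ takes the value $r(\sigma) \neq 0$ at Frobenius. So $\inv_\fq(z) \neq 0$.

The invariants sum to zero. Thus $\langle e(\phi_2),\xi\rangle = -\inv_\fq(z) \neq 0$, and \eqref{eqn:e} completes the proof.
\end{proof}

\section{Proof of the main results}

For a function $P$ from a finite set $Y$ to $\F_p$, put
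\[
	\mathrm{bias}(P) := \Bigl|\frac{1}{|Y|}\sum_{y \in Y} \exp(2\pi i P(y)/p)\Bigr|.
\]
We need the following form of a principle due to Green and Tao \cite{GT}. It is a qualitative version of the main theorem of Mili\'cevi\'c \cite{Milicevic} and of Janzer \cite{Janzer}.

\begin{theorem} \label{thm:bias}
Let $k \geq 2$ and $\delta > 0$. There is an integer $r = r(p,k,\delta)$ with the following property. Let $Y$ be a finite-dimensional $\F_p$-vector space, and let $M : Y^k \to \F_p$ be a $k$-linear form with $\mathrm{bias}(M) \geq \delta$. Then $M$ is a sum of at most $r$ products of two multilinear forms in complementary non-empty sets of variables.
\end{theorem}

\begin{prop} \label{prop:surjective}
In the setting of \S \ref{sec:cohomology}, every fibre of the map
\[
	\cA \to \F_p^2 \times \Lambda^{p-2}, \qquad a \mapsto \bigl(a(\tau_1), a(\tau_2), \Phi_1(a), \dots, \Phi_{p-2}(a)\bigr),
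\]
is infinite. In particular, the map is surjective.
\end{prop}

\begin{proof}
Let $P : \cA \to \F_p$ be the composite of this map with a non-zero linear form, and let $\delta>0$. We show that $\mathrm{bias}(P|_Y) < \delta$ for every finite-dimensional $Y \subset \cA$ containing a certain finite set. There are only finitely many $P$. So Fourier inversion then shows that each fibre contains a proportion of $Y$ bounded away from zero, for all large $Y$. This proves the proposition.

Suppose first that $P$ involves no $\Phi_k$ with $k \geq 2$. Then $P$ is linear. If it involves $\Phi_1$, then it is non-zero on $\cA_0$ by Proposition \ref{prop:derivative}. Otherwise it is non-zero by Lemma \ref{lem:characters} (iii). In both cases its bias on a large $Y$ is zero.

In the remaining case, $P = \lambda \circ \Phi_k + (\text{terms of lower degree})$, where $2 \leq k \leq p-2$ and $\lambda \neq 0$. Put $r := r(p,k,\delta^{2^k})$ and choose a subspace $Y_0 \subset \cA_0$ of dimension $rk+1$. For each non-zero $a \in Y_0$, Proposition \ref{prop:derivative} gives $b_a \in \cA_0$ with $\lambda(\partial_{b_a}\Phi_k(a)) \neq 0$. Let $Y$ contain $Y_0$ and all the $b_a$.

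Assume that $\mathrm{bias}(P|_Y) \geq \delta$. The $k$-fold difference of $P$ is a $k$-linear form $M$ on $Y^k$ with $M(a,\dots,a) = k!\,\lambda(\Phi_k(a))$. Applying the Cauchy--Schwarz inequality $k$ times gives $\mathrm{bias}(M) \geq \delta^{2^k}$. Since $k<p$, Theorem \ref{thm:bias} yields
\[
	\lambda \circ \Phi_k = \sum_{i=1}^{r'} f_i g_i \quad \text{on } Y,
\]
where $r' \leq r$, and $f_i$, $g_i$ are homogeneous polynomials of positive degree with $\deg f_i + \deg g_i = k$.

The sum of all these degrees is less than $\dim Y_0$. By the Chevalley--Warning theorem, the $f_i$ and $g_i$ have a common zero $a \neq 0$ in $Y_0$. The product rule then gives $\lambda(\partial_b\Phi_k(a)) = 0$ for all $b \in Y$. This contradicts the choice of $b_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:independence}]
Write $\Lambda$ as a product of simple algebras $\Lambda_i$, and choose a primitive idempotent $e_i \in \Lambda_i$ for each $i$. The Brauer character of $\Lambda e_i$ is the sum of the members of one $\Q_p$-conjugacy class of odd irreducible characters, and each class occurs for exactly one $i$. For $\chi$ in the $i$-th class, put $n_i := n_{\check\chi}$. Define
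\[
	g := 1 + \sum_i (T^{n_i}-1)e_i \in E.
\]
Then $E/Eg \simeq \bigoplus_i \Lambda e_i \otimes R/T^{n_i}R$.

We apply \S \ref{sec:cohomology} with $\gamma$ equal to the constant term of $g$. By Proposition \ref{prop:surjective}, there are infinitely many $a \in \cA$ with $a(\tau_1) = a(\tau_2) = 1$ and $\Phi(a) = g$. For each of them, Proposition \ref{prop:class-group} gives $B_a/pB_a \simeq E/Eg$.

The group $B_a$ is a module over $\Z_p[C]/(N_C) \simeq \Z_p[\zeta_p]$. Let $\pi$ be a uniformizer of this ring. Since $n_i \leq p-2$, we have $\pi^{p-2}B_a \subseteq pB_a = \pi^{p-1}B_a$. Hence $pB_a=0$, and $B_a \simeq E/Eg$. As $P_a \simeq \Lambda^2$, we obtain
\[
	[A_{L_a}:\chi] = 2\chi(1) + n_{\check\chi}
\]
for every odd irreducible $\chi$. Since $A_L=0$, Lemma \ref{lem:average} shows that $\psi := \zeta_p^{\,a}$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
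Choose a Galois CM-extension $L/K$ such that $\chi$ is a virtual character of $G := \Gal(L/K)$.

Assume (i), and put $m := |G|\,d_L$. Let $\psi$ have odd prime order $\ell$, and let $p \nmid m$ be a prime. If $p = \ell$, then $v_p(L(0,\chi\psi)) \geq 0$ by Lemma \ref{lem:average}. If $p \neq \ell$, then $LK_\psi/K$ has degree prime to $p$. Moreover $\mu_p \not\subset LK_\psi$, as the ramification indices of $p$ are odd. So Theorem \ref{thm:strong-Stark} gives the same inequality. The isomorphism $\C \simeq \C_p$ was arbitrary, so (ii) follows. It is clear that (ii) implies (iii).

Now suppose that an irreducible character $\rho$ has multiplicity $m_\rho < 0$ in $\chi$. Let $p \equiv 1 \bmod |G|$ be a prime with $p \nmid d_Lh_L$ and $p-2 > 2\chi(1)$. We apply Theorem \ref{thm:independence} with $n_\rho = p-2$ and all other integers equal to zero. This gives characters $\psi$ of order $p$ with
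\begin{equation} \label{eqn:negative}
	(p-1)\,v_p\bigl(L(0,\chi\psi)\bigr) = 2\chi(1) + m_\rho(p-2) < 0.
\end{equation}
There are infinitely many such $p$, so (iii) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poles}]
Let $L/K$ and $G$ be as in the last proof. Choose a rational prime $d \nmid |G|\,d_L$, and let $\eta$ be the quadratic character of $K(\sqrt d)/K$. Infinitely many primes $p$ split completely in $L(\mu_{2|G|})$ and are inert in $\Q(\sqrt d)$. Take such a $p$ which is sufficiently large. By \eqref{eqn:negative} for $\chi\eta$ and $L(\sqrt d)/K$, there is a character $\psi_0$ of order $p$, unramified above $p$, with $v_p(L(0,\chi\eta\psi_0)) < 0$. Put $\psi := \eta\psi_0$.

Write $\chi$ as in \eqref{eqn:Brauer}, with $j \in U_i$ and $\varphi_i$ odd. Let $\cO := \Z_p[\zeta_p]$, with uniformizer $\pi$. By \cite{DR}, the $p$-adic $L$-functions of $\varphi_i\eta\omega$ and $\varphi_i\psi\omega$ over $L^{U_i}$ are given by power series $f_i$ and $g_i$ in $\cO[[X]]$. These become congruent modulo $\pi$ once finitely many Euler factors at primes not above $p$ are removed from both. Such Euler factors are non-zero modulo $\pi$.

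At the point corresponding to $s=0$, the value of $f_i$ is $L(0,\varphi_i\eta)$ times the Euler factors above $p$. By the choice of $p$, each of these factors equals $2$. So the value is a unit, by Theorem \ref{thm:strong-Stark}. Hence $f_i$, and therefore $g_i$, is non-zero modulo $\pi$.

The $p$-adic $L$-function of $\chi\psi\omega$ is $g := \prod_i g_i^{m_i}$. By Weierstrass preparation, it is a unit times a quotient of distinguished polynomials. If it had no pole in the open unit disc, it would lie in $\cO[[X]]$. But its value at $s=0$ is $L(0,\chi\psi)$ times a product of powers of units of the form $1+\zeta$ with $\zeta^p=1$. This value is not integral, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class-numbers}]
Let $p$ be large, let $M/\Q$ be cyclic of degree $p$, and let $\psi$ be a non-trivial character of $\Gal(M/\Q)$. Then $\mu_p \not\subset FM$, and $L(0,\chi_F)$ is a $p$-adic unit. The character $\chi_F$ is rational-valued, so the analytic class number formula gives
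\[
	v_p\bigl(h^-(FM)\bigr) = \sum_{i=0}^{p-1} v_p\bigl(L(0,\chi_F\psi^i)\bigr) = (p-1)\,v_p\bigl(L(0,\chi_F\psi)\bigr).
\]
The same holds for $F'$. The divisibility in the corollary is therefore condition (iii) of Theorem \ref{thm:converse} for $\chi_{F'} - \chi_F$.
\end{proof}

\begin{remark}
The bound $n_\chi \leq p-2$ in Theorem \ref{thm:independence} comes from the method. We work modulo $p$, where a character of order $p$ is a polynomial function of its logarithm. We obtain nothing about larger valuations for a fixed $p$, nor about the density of the characters $\psi$ when they are ordered by conductor.
\end{remark}

\end{document}
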